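# Sublinear Time Low-Rank Approximation of Distance Matrices from Uniformly Random Entries

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $A$ be the $m\times n$ matrix of distances between two sets of points in an arbitrary metric space. Bakshi and Woodruff showed that a rank-$k$ approximation with additive error $\epsilon\|A\|_F^2$ can be found in sublinear time. Indyk, Vakilian, Wagner and Woodruff reduced the number of queries to $O((m+n)k/\epsilon)$. Both algorithms choose their queries adaptively.

We show that uniformly random entries suffice, with no assumption on the metric, and we determine how many are needed. For $n\times n$ matrices the answer is
$$\Theta\Big(\min\Big\{n^2,\ \frac{nk}{\epsilon}+\frac1{k^2\epsilon^4}\Big\}\Big),$$
and no non-adaptive algorithm does better. One further round of queries removes the term $1/(k^2\epsilon^4)$, and more rounds do not help. We also give a non-adaptive algorithm with running time $O((m+n)k^{1+\gamma}/\epsilon)+\mathrm{poly}(k/\epsilon)$ for any constant $\gamma>0$. Its leading term is within a factor $k^\gamma$ of optimal.

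## 1 Introduction

We consider matrices $A_{ij}=d(p_i,q_j)$, where $p_1,\dots,p_m$ and $q_1,\dots,q_n$ are points, not necessarily distinct, of an arbitrary metric space. The task is to read few entries of $A$ and output $M\in\mathbb R^{m\times k}$ and $N\in\mathbb R^{n\times k}$ such that $B=MN^T$ satisfies
$$\|A-B\|_F^2\le\|A-A_k\|_F^2+\epsilon\|A\|_F^2. \tag{1.1}$$
Here $A_k$ is a best rank-$k$ approximation of $A$. This guarantee goes back to Frieze, Kannan and Vempala [FKV04].

Bakshi and Woodruff [BW18] achieved (1.1) in time $\widetilde O((m^{1+\gamma}+n^{1+\gamma})\,\mathrm{poly}(k/\epsilon))$. They also showed that relative error requires $\Omega(mn)$ queries in general. Indyk, Vakilian, Wagner and Woodruff [IVWW19] improved the upper bound to $O((m+n)k/\epsilon)$ queries and $\widetilde O(m+n)\,\mathrm{poly}(k/\epsilon)$ time. For $m\ge n$, they proved a matching query lower bound when $k/\epsilon=O(\min\{n,m^{1/3}\})$. For a single point set of negative type, Bakshi, Chepurko and Woodruff [BCW20] obtain relative error with $\widetilde O(nk/\epsilon)$ queries.

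All these algorithms first find out which rows are important and then query those rows. This is not possible when the distances were measured in advance.

Matrix completion does work with a given set of random entries, but its standard guarantees assume incoherence or scale with the largest entry [AM07, KMO10, KLT11]. In particular, Chatterjee [Cha15] estimates distance matrices from random entries, with error measured against the diameter. A single distant point can make $mn\cdot\mathrm{diam}^2$ exceed $\|A\|_F^2$ by a factor of order $\max(m,n)$, so such bounds do not give (1.1).

Can (1.1) be achieved for every metric without choosing the queries, and at what cost? Can the running time be brought down to the number of queries?

### 1.1 Our Results

Let $1\le k\le\min(m,n)$ and $0<\epsilon<1$. Put $s=1/(k\epsilon^2)$ and
$$Q_{\rm ad}=\min\{mn,\ (m+n)k/\epsilon\},\qquad Q_{\rm na}=Q_{\rm ad}+\min(m,s)\cdot\min(n,s).$$

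**Theorem 1.1** (Uniform Samples Suffice.) *There is an absolute constant $C$ with the following property. Suppose each entry of a distance matrix $A$ is revealed independently with probability $\min\{1,CQ_{\rm na}/(mn)\}$. From these entries one can compute, in time $\widetilde O(Q_{\rm na}k/\sqrt\epsilon)$, a rank-$k$ matrix $B=MN^T$ that with probability at least $9/10$ satisfies (1.1) and*
$$\|A-B\|_2\le\|A-A_k\|_2+\sqrt{\epsilon/k}\,\|A\|_F. \tag{1.2}$$
*If one further batch of $O(Q_{\rm ad})$ queries is allowed, $Q_{\rm na}$ can be replaced by $Q_{\rm ad}$ throughout.*

We have $Q_{\rm na}=O(Q_{\rm ad})$ whenever $(k\epsilon)^3(m+n)=\Omega(1)$. This includes the whole range in which [IVWW19] proved optimality, so in that range random entries are as good as the best adaptive queries. Elsewhere the extra term is necessary.

**Theorem 1.2** (Lower Bounds.) *Let $\epsilon$ be at most a small absolute constant. Any algorithm that achieves (1.1) with probability $2/3$ on all $m\times n$ distance matrices makes $\Omega(Q_{\rm ad})$ queries in expectation on some input. If it is non-adaptive, and $k\ge2$ or $m=n$, it makes $\Omega(Q_{\rm na})$ queries.*

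For example, take $m=n$, $k=1$ and $\epsilon=n^{-1/2}$. Two rounds then need $\Theta(n^{3/2})$ queries, while one round needs $\Theta(n^2)$.

Our last result concerns the running time.

**Theorem 1.3** (Almost Optimal Time.) *For every constant $\gamma>0$ there is a non-adaptive algorithm that achieves (1.1) with probability $9/10$, reads $O((m+n)k/\epsilon+(k/\epsilon)^{12})$ entries, and runs in time*
$$O\big((m+n)k^{1+\gamma}/\epsilon\big)+(k/\epsilon)^{O_\gamma(1)}.$$

By Theorem 1.2 this is optimal up to $k^\gamma$ when $k/\epsilon$ is at most a small power of $m+n$ and at most $\min(m,n)$.

We leave two questions open. One is whether time $O(Q_{\rm ad})$ is possible for all parameters. The other is the exact non-adaptive complexity when $k=1$ and $m\neq n$.

## 2 Technical Overview

By transposing, we assume $m\ge n$, and we assume $A\neq0$. We write $\sigma_i(\cdot)$ for singular values, $U_{i,*}$ for the $i$th row of $U$, and $\mathbf 1$ for the all-ones vector. The symbols $\lesssim$ and $\asymp$ hide absolute constants. Time is counted in arithmetic operations.

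A *sample of rate $\rho$* contains each entry independently with probability $\rho$. In Sections 3–5 we set
$$t=\rho n,\qquad \lambda=mn/t=m/\rho,$$
and assume that $t$ exceeds a large constant. For nonnegative vectors $a,b$ we write $w_{ij}=\min(a_i,b_j)$.

Fix a central point $z$, and let $a_i=d(p_i,z)$ and $b_j=d(q_j,z)$. Then $A=a\mathbf 1^T+\mathbf 1b^T-G$, where $G_{ij}$ is twice the Gromov product of $p_i$ and $q_j$. The triangle inequality gives $0\le G_{ij}\le2w_{ij}$. Hence every row of $G$ has norm at most $2\|b\|$, however far away its point lies. This is why $G$ can be sampled uniformly. Medians of the sample give good enough estimates of $a$ and $b$.

Following Achlioptas and McSherry [AM07], we round and rescale the sample of $G$. Following Feige and Ofek [FO05] and [KMO10], we remove overloaded rows and columns, and we do so separately at each scale of $w_{ij}$. The result is a sketch with spectral error $O(\sqrt\lambda)$, with no logarithmic loss.

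A spectral bound alone gives (1.1) only for $t\approx k/\epsilon^2$. To reach $t\approx k/\epsilon$ we need the smaller error $\lambda/\sigma$ on the *head*, the singular vectors with singular value above $\sigma/2$, where $\sigma=\sigma_{k+1}$. Trimming creates a bias there, which we cancel by adding back a rank-one matrix.

The head turns out to be incoherent except in one direction on each side. The error in that single pair of directions accounts for the difference between $Q_{\rm na}$ and $Q_{\rm ad}$. Our lower bound exploits the same pair: it hides a small block of distances between outliers, and this block decides a tie between $\sigma_k$ and $\sigma_{k+1}$.

## 3 Estimating Distances to a Center

> **Algorithm 1: Centering.**
>
> **Input:** A sample $\Omega_1$ of rate $\rho$.
>
> 1. Let $R^2=\frac{2}{\rho mn}\sum_{(i,j)\in\Omega_1}A_{ij}^2$.
> 2. Let $a_i$ be $8R$ plus the median of the sampled entries in row $i$. The median of an empty set is $0$. Define $b_j$ from column $j$ in the same way.
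> 3. Let $G_{ij}$ be the point of $[0,4w_{ij}]$ closest to $a_i+b_j-A_{ij}$. It is evaluated only where $A_{ij}$ is known.
>
> **Output:** $a$, $b$, and implicitly $\widetilde A=a\mathbf 1^T+\mathbf 1b^T-G$.

**Lemma 3.1** (Centering.) *With probability $0.99$, after rescaling the metric so that $8R=1$,*
$$a_i,b_j\ge1,\quad \|a\|^2\lesssim m,\quad\|b\|^2\lesssim n,\quad\|A\|_F^2\asymp mn,\quad\|A-\widetilde A\|_F\lesssim\sqrt{mn}/t .$$

*Proof.* Let $R_0^2=\|A\|_F^2/(mn)$. Let $z$ be the point whose column has the smallest norm, and put $x_i=d(p_i,z)$ and $y_j=d(q_j,z)$. Then $\|x\|^2\le mR_0^2$. Averaging $y_j^2\le2A_{ij}^2+2x_i^2$ over $i$ gives $\|y\|^2\le4nR_0^2$. Also
$$|x_i-y_j|\le A_{ij}\le x_i+y_j. \tag{3.1}$$
In particular $A_{ij}^2\le9mR_0^2=9\|A\|_F^2/n$. So $\rho^{-1}\sum_{\Omega_1}A_{ij}^2$ has mean $\|A\|_F^2$ and variance at most $9\|A\|_F^4/t$. By Chebyshev's inequality, $R_0\le R\le\sqrt3R_0$ with probability $1-36/t$.

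Let $\bar x_i$ be the median in row $i$, and let $e_i=(|\bar x_i-x_i|-8R_0)_+$. Let $\pi(u)$ be the fraction of indices $j$ with $y_j>u$. For $u\ge8R_0$ we have $\pi(u)\le1/16$.

Suppose row $i$ has $g\ge1$ samples. By (3.1), the event $|\bar x_i-x_i|>u$ forces $\lceil g/2\rceil$ of them to have $y_j>u$. For $u\ge 8R_0$ this has probability at most $2^g\pi(u)^{\lceil g/2\rceil}\le16\cdot2^{-g}\pi(u)$. Integrating the tail gives $\mathbb E[e_i^2\mid g]\le64R_0^2\,2^{-g}$. If $g=0$ then $e_i\le x_i$. Since $\mathbb E\,2^{-g}\le e^{-t/2}$,
$$\mathbb E\,e_i^2\le(64R_0^2+x_i^2)e^{-t/2}.$$
Define $f_j$ for the columns in the same way. By Markov's inequality, $n\|e\|^2+m\|f\|^2\lesssim e^{-t/2}\|A\|_F^2$ with probability $0.995$.

On these events, $x_i-e_i\le a_i\le x_i+16R+e_i$, and likewise for $b_j$. This bounds $\|a\|$ and $\|b\|$. Using (3.1) and $16R\le2b_j$,
$$-e_i-f_j\le a_i+b_j-A_{ij}\le16R+e_i+b_j+y_j\le4b_j+e_i+f_j .$$
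The same upper bound holds with $4a_i$ in place of $4b_j$. Hence $|A_{ij}-\widetilde A_{ij}|\le e_i+f_j$, and the last claim follows from $e^{-t/4}\lesssim1/t$. ∎

In Sections 4 and 5 we condition on the conclusion of this lemma.

## 4 Sketches from Uniform Samples

The *level* of a pair $(i,j)$ is $\lfloor\log_2w_{ij}\rfloor$. For $l\ge0$ let $I_l=\{i:a_i\ge2^l\}$ and $J_l=\{j:b_j\ge2^l\}$. Pairs of level $l$ lie in $I_l\times J_l$, and
$$\sum_l4^l(|I_l|+|J_l|)\lesssim\|a\|^2+\|b\|^2\lesssim m. \tag{4.1}$$
Let $\phi(x)=x\min(1,x/\sqrt t)$, applied to vectors entrywise, and let $\Phi=\phi(a)\phi(b)^T/\sqrt t$. Then
$$\|\phi(a)\|_2\lesssim\sqrt m,\qquad\|\phi(a)\|_1\lesssim m/\sqrt t,\qquad\|\Phi\|_F\lesssim\sqrt\lambda, \tag{4.2}$$
and similarly for $b$. Since $\phi$ is increasing,
$$\Phi_{ij}\ge\phi(w_{ij})^2/\sqrt t\ge w_{ij}\min(1,w_{ij}/\sqrt t)^3. \tag{4.3}$$

> **Algorithm 2: Sketch.**
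>
> **Input:** The output of Algorithm 1, and an independent sample $\Omega_2$ of rate $\rho$.
>
> 1. Keep each $(i,j)\in\Omega_2$ of level $l$ with probability $G_{ij}/2^{l+3}$. If it is kept, set $Y_{ij}=2^{l+3}/\rho$. All other entries of $Y$ are zero.
> 2. Let $\mathcal G_l$ be the bipartite graph of kept pairs of level $l$. Let $d_l=\rho(|I_l|+|J_l|)+C_1\sqrt t\,2^{-l}$, where $C_1$ is a large constant.
> 3. If $2^l>\sqrt t$, discard all edges of $\mathcal G_l$. Otherwise discard the edges that have an endpoint of degree more than $2d_l$ in $\mathcal G_l$. Let $Z$ be the restriction of $Y$ to the discarded pairs.
> 4. Let $\kappa=a^TZb/a^T\Phi b$.
>
> **Output:** $\widehat A=a\mathbf 1^T+\mathbf 1b^T-(Y-Z)-\kappa\Phi$.

The error of the sketch is
$$\Delta=\widehat A-\widetilde A=W-X,\qquad\text{where } X=Y-G,\quad W=Z-\kappa\Phi .$$
The entries of $X$ are independent and centered, and
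$$|X_{ij}|\lesssim w_{ij}/\rho,\qquad\mathbb E|X_{ij}|\lesssim w_{ij},\qquad\mathbb EX_{ij}^2\lesssim w_{ij}^2/\rho. \tag{4.4}$$

**Lemma 4.1** (Discarded Entries.) *We have $a^TWb=0$, $\mathbb E\kappa\lesssim1$ and $\mathbb E|W_{ij}|\lesssim\Phi_{ij}$.*

*Proof.* The first claim is the definition of $\kappa$. Since $Z\ge0$, the other two follow from $\mathbb EZ_{ij}\lesssim\Phi_{ij}$.

Let $(i,j)$ have level $l$. If $2^l>\sqrt t$, then $\mathbb EZ_{ij}=G_{ij}\le4\Phi_{ij}$ by (4.3). Otherwise, condition on $(i,j)$ being kept. The number of other edges of $\mathcal G_l$ at either endpoint is a sum of independent indicators with mean at most $d_l$. By the Chernoff bound, $(i,j)$ is discarded with probability at most $2e^{-d_l/12}\lesssim d_l^{-3}\le(2^l/\sqrt t)^3$. Now apply (4.3). ∎

### 4.1 Spectral Bound

**Theorem 4.2** (Le–Levina–Vershynin [LLV17, Theorem 2.1].) *Consider a random graph on $v$ vertices with independent edges of probabilities $p_{ij}$, and let $d=v\max p_{ij}$. With probability at least $1-1/v$ the following holds. Choose any set of at most $10v/d$ vertices and reduce the weights of their edges arbitrarily. If the resulting graph has maximum degree $d'$, then its adjacency matrix is within $O(\sqrt d+\sqrt{d'})$, in spectral norm, of the expected adjacency matrix of the original graph.*

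**Lemma 4.3** (Spectral Bound.) *With probability $0.98$, $\|\Delta\|_2\lesssim\sqrt\lambda$.*

*Proof.* By Lemma 4.1 and (4.2), $\|\kappa\Phi\|_2\lesssim\sqrt\lambda$ with probability $0.99$. Let $N_l$ be the restriction of $Y-Z-G$ to pairs of level $l$. On the levels with $2^l>\sqrt t$ its entries are $-G_{ij}$. Together these levels have norm at most $4\|\Phi\|_F$.

For $2^l\le\sqrt t$, pad $\mathcal G_l$ with isolated vertices so that it has $v=\lceil d_l/\rho\rceil$ vertices. Its edge probabilities are at most $\rho$, so in Theorem 4.2 we have $d\le d_l+1$ and $10v/d\ge10/\rho$. The expected number of vertices of degree more than $2d_l$ is at most $(d_l/\rho)e^{-d_l/12}$. Therefore
$$\|N_l\|_2\lesssim2^l\sqrt{d_l}/\rho,$$
except with probability $1/v+d_le^{-d_l/12}\lesssim1/d_l$. These probabilities sum to $O(1/C_1)\le0.01$.

Split $N_l$ into its rows in $I_l\setminus I_{l+1}$ and its remaining rows. The second piece is supported on the columns $J_l\setminus J_{l+1}$. As $l$ varies, the first pieces occupy disjoint rows and the second pieces occupy disjoint columns. By (4.1),
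$$\Big\|\sum_{2^l\le\sqrt t}N_l\Big\|_2^2\le4\sum_{2^l\le\sqrt t}\|N_l\|_2^2\lesssim\frac{\rho m+t}{\rho^2}\le2\lambda .\qquad∎$$

### 4.2 Head Terms

We first bound a single bilinear form.

**Lemma 4.4** (One Direction.) *Let $a,b\ge0$, and let $X$ have independent centered entries satisfying (4.4). For fixed vectors $u,v$ of norm at most $1$ and any $K>0$,*
$$\mathbb E|u^TXv|\lesssim K/\sqrt\rho+\|a\|\|b\|/K .$$
*The second term can be omitted if $X_{ij}=0$ whenever $w_{ij}>K$.*

*Proof.* The pairs with $w_{ij}\le K$ contribute a centered variable of variance $O(K^2/\rho)$. The other pairs have $w_{ij}\le a_ib_j/K$. Their contribution has expected absolute value $O(K^{-1}\sum_{ij}|u_i|a_i|v_j|b_j)$, and Cauchy–Schwarz finishes the proof. ∎

**Lemma 4.5** (Head Bound.) *Suppose $\sigma=\sigma_{k+1}(\widetilde A)\ge\sqrt\lambda$. Let $U,V$ hold the singular vectors of $\widetilde A$ whose singular values exceed $\sigma/2$. There are unit vectors $u,v$ such that, with probability $0.99$,*
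$$UU^T\Delta VV^T=\Delta_1+x\,uv^T,\qquad\|\Delta_1\|_2\lesssim\lambda/\sigma,\qquad|x|\lesssim\eta:=\min\{(mn/\rho)^{1/4},\sqrt{n/\rho}\}.$$

*Proof.* Put $r=mn/\sigma^2$. Then $r\le t$ and $\lambda/\sigma=\sqrt{mnr}/t\ge\sqrt r/\rho$.

Let $\Sigma$ hold the singular values that exceed $\sigma/2$. Then
$$U=\widetilde AV\Sigma^{-1}=a\alpha^T+U_0,\qquad\text{where }\alpha=\Sigma^{-1}V^T\mathbf 1,\quad U_0=(\mathbf 1b^T-G)V\Sigma^{-1}.$$
Every row of $\mathbf 1b^T-G$ has norm at most $3\|b\|$, so every row of $U_0$ has norm $O(\sqrt{r/m})$. In the same way $V=b\beta^T+V_0$, and every row of $V_0$ has norm $O(\sqrt{r/n})$.

*The term $W$.* Because $a^TWb=0$,
$$U^TWV=\alpha a^TWV_0+U_0^TWb\beta^T+U_0^TWV_0 .$$
By (4.2) and $r\le t$,
$$S_0:=\sum_i\phi(a_i)\|(U_0)_{i,*}\|\lesssim\sqrt{mr/t},$$
$$S_1:=\|\alpha\|\,\phi(a)^Ta=\|\phi(a)^T(U-U_0)\|\le\|\phi(a)\|_2+S_0\lesssim\sqrt m .$$
Define $T_0$ and $T_1$ for the columns in the same way. Expanding entry by entry and using Lemma 4.1,
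$$\mathbb E\|U^TWV\|_2\lesssim(S_1T_0+S_0T_1+S_0T_0)/\sqrt t\lesssim\sqrt{mnr}/t=\lambda/\sigma .$$

*The term $X$.* Let $\hat\alpha$ be a unit vector of which $\alpha$ is a multiple. Put $u=U\hat\alpha$ and
$$U_1=U(I-\hat\alpha\hat\alpha^T)=U_0(I-\hat\alpha\hat\alpha^T).$$
Then $UU^T=uu^T+U_1U_1^T$, $\|U_1\|_2\le1$, and the rows of $U_1$ have norm $O(\sqrt{r/m})$. Define $v$ and $V_1$ likewise.

Lemma A.1 in the appendix gives $\mathbb E\|U_1^TXV_1\|_2\lesssim\sqrt r/\rho$. For the cross terms,
$$\mathbb E\|u^TXV_1\|^2\lesssim\frac1\rho\sum_{i,j}u_i^2\,b_j^2\,\frac rn\lesssim\frac r\rho ,$$
and the same bound holds for $U_1^TXv$. So all three terms are $O(\lambda/\sigma)$ in expectation.

The remaining term is $x\,uv^T$ with $x=-u^TXv$. Lemma 4.4, applied with $K=(\rho mn)^{1/4}$ and with $K=\|b\|$, gives $\mathbb E|x|\lesssim\eta$. Markov's inequality completes the proof. ∎

## 5 A Non-Adaptive Sublinear Time Algorithm

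> **Algorithm 3: Low-Rank Approximation from Random Entries.**
>
> **Input:** A sample of rate $2\rho$, an integer $k$, and $\epsilon>0$.
>
> 1. Assign each revealed entry at random to $\Omega_1$, $\Omega_2$, both or neither, so that these are independent samples of rate $\rho$.
> 2. Run Algorithms 1 and 2 to obtain $\widehat A$.
> 3. Apply Theorem 5.2 to $\widehat A$ to obtain $M$.
>
> **Output:** $M$ and $N=\widehat A^TM$.

The next lemma is deterministic and needs no spectral gap.

**Lemma 5.1** (Perturbation.) *Let $A$ be any matrix, let $\sigma=\sigma_{k+1}(A)$, and let $U,V$ hold its singular vectors with singular values above $\sigma/2$. Let $\widehat A=A+\Delta$, where $\|\Delta\|_2\le\nu$ and $UU^T\Delta VV^T=\Delta_1+xuv^T$ with $\|\Delta_1\|_2\le\nu_1$ and unit vectors $u,v$. Suppose $B$ has rank at most $k$ and $\|\widehat A-B\|_F^2\le\|\widehat A-\widehat A_k\|_F^2+\tau$. Then*
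$$\mathcal E:=\|A-B\|_F^2-\|A-A_k\|_F^2\lesssim\tau+k\nu^2+k\nu_1^2+k\nu_1\sigma+|x|\sigma+x^2 .$$

*Proof.* Let $D=B-A_k$. Comparing $B$ with $A_k$ as approximations of $\widehat A$ gives
$$\mathcal E\le\tau+2\langle\Delta,D\rangle. \tag{5.1}$$
We bound $D$ in three ways.

First, $\|D\|_F^2=\mathcal E+2\langle A-A_k,D\rangle\le\mathcal E+2\sigma\sqrt{2k}\|D\|_F$. Hence $\|D\|_F\le\sqrt{\mathcal E}+2\sigma\sqrt{2k}$.

Second, Weyl's inequality gives $\sigma_i(A-B)\ge\sigma_{i+k}(A)$. Summing squares over $i\ge2$ yields $\|A-B\|_2^2\le\sigma^2+\mathcal E$, as observed by Gu [Gu15]. Hence $\|D\|_2\le2\sigma+\sqrt{\mathcal E}$.

Third, let $P$ project onto the column span of $B$. Let $\sigma_i$ and $u_i$ be the singular values and left singular vectors of $A$, and put $\pi_i=\|Pu_i\|^2$. Since $\pi_i\le1$ and $\sum_i\pi_i\le k$,
$$\mathcal E-\|PA-B\|_F^2=\sum_{i\le k}\sigma_i^2(1-\pi_i)-\sum_{i>k}\sigma_i^2\pi_i\ge\sum_{i>k}(\sigma^2-\sigma_i^2)\pi_i\ge3\|PA(I-VV^T)\|_F^2 .$$
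Thus $\|B(I-VV^T)\|_F\le2\sqrt{\mathcal E}$, and by symmetry $\|(I-UU^T)B\|_F\le2\sqrt{\mathcal E}$.

Since $A_k=UU^TA_kVV^T$, we can write
$$D=B(I-VV^T)+(I-UU^T)BVV^T+UU^TDVV^T.$$
The first two summands have rank at most $k$, so
$$\langle\Delta,D\rangle\le4\nu\sqrt{k\mathcal E}+\nu_1\sqrt{2k}\,\big(\sqrt{\mathcal E}+2\sigma\sqrt{2k}\big)+|x|\big(2\sigma+\sqrt{\mathcal E}\big).$$
Substitute this into (5.1) and absorb the terms containing $\sqrt{\mathcal E}$ by the AM–GM inequality. ∎

**Theorem 5.2** (Musco–Musco [MM15].) *Suppose an $m\times n$ matrix $\widehat A$ and its transpose can be applied to a vector in time $T$. In time $\widetilde O(Tk/\sqrt\epsilon+mk^2/\epsilon+k^3/\epsilon^{3/2})$, block Krylov iteration returns $M\in\mathbb R^{m\times k}$ with orthonormal columns such that, with probability $0.99$,*
$$\|\widehat A-MM^T\widehat A\|_2\le(1+\epsilon)\sigma_{k+1}(\widehat A),\qquad\|M^T\widehat A\|_F^2\ge\|\widehat A_k\|_F^2-k\epsilon\,\sigma_{k+1}(\widehat A)^2 .$$

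The second inequality is the sum of their $k$ per-vector guarantees.

*Proof of Theorem 1.1.* It suffices to prove the guarantees with $O(\epsilon)$ in place of $\epsilon$. Let $\rho=C_0Q_{\rm na}/(mn)$ for a large constant $C_0$.

If $2\rho\ge1$, the whole matrix is known. We then apply Theorem 5.2 to $A$ when $k/\sqrt\epsilon\le n$, and compute an SVD otherwise.

So assume $2\rho<1$. Then $t\ge C_0k/\epsilon$, $s<m$, and $\rho mn\ge s\min(n,s)$. Hence
$$k\lambda\le\epsilon mn,\qquad\eta^2\le\lambda,\qquad\eta\le\sqrt{mn/s}=\epsilon\sqrt{kmn}.$$

**Frobenius error.** Apply Lemma 5.1 to $\widetilde A$, for which $\sigma\lesssim\sqrt{mn/k}$. Lemma 4.3 gives $\nu\lesssim\sqrt\lambda$. Theorem 5.2 gives $\tau\le k\epsilon(\sigma+\nu)^2\lesssim\epsilon mn$.

If $\sigma<\sqrt\lambda$, take $\nu_1=\nu$ and $x=0$. Otherwise use Lemma 4.5. In both cases $\nu_1^2+\nu_1\sigma\lesssim\lambda$, so
$$\|\widetilde A-B\|_F^2-\|\widetilde A-\widetilde A_k\|_F^2\lesssim\epsilon mn+k\lambda+\eta\sigma\lesssim\epsilon mn .$$
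Both norms on the left are $O(\sqrt{mn})$. Replacing $\widetilde A$ by $A$ changes each by at most $\|A-\widetilde A\|_F\lesssim\sqrt{mn}/t$. Since $mn\asymp\|A\|_F^2$, this proves (1.1).

**Spectral error.** We have $\|A-B\|_2\le(1+\epsilon)\sigma_{k+1}(A)+3\|A-\widehat A\|_2$. Here $\sigma_{k+1}(A)\le\|A\|_F/\sqrt k$ and $\|A-\widehat A\|_2\lesssim\sqrt\lambda$. This proves (1.2).

**Running time.** With probability $0.99$ the sample has $O(Q_{\rm na})$ entries, and we abort otherwise. Then $\widehat A$ is a matrix with $O(Q_{\rm na})$ nonzero entries plus a matrix of rank at most three, and it is built in time $\widetilde O(Q_{\rm na})$. Theorem 5.2 gives the stated time. The failure probabilities sum to less than $1/10$.

**Two rounds.** Take $\rho=C_0Q_{\rm ad}/(mn)$. After Algorithm 1, query every pair with $w_{ij}>K:=\rho^{-1/2}$. There are at most $\|a\|^2\|b\|^2/K^4\lesssim\rho^2mn$ such pairs.

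On these pairs set $Y_{ij}=G_{ij}$ and $Z_{ij}=0$, and leave them out of the graphs $\mathcal G_l$. Every bound in Section 4 still holds, and now $X_{ij}=0$ whenever $w_{ij}>K$. Lemma 4.4 improves the bound on $x$ to $|x|\lesssim1/\rho\le\sqrt{mn}/t$. Thus $|x|\sigma+x^2\lesssim\lambda$, and the rest of the proof is unchanged. ∎

## 6 Optimizing the Running Time

To prove Theorem 1.3 we read whole rows and columns, chosen uniformly. The expensive step then becomes a product of dense matrices. The random reference row and column are as in [IVWW19], and the column sampling argument is adapted from [FKV04]. In this section $t=\lceil k/\epsilon\rceil$.

> **Algorithm 4: Uniform Rows and Columns.**
>
> **Input:** Query access to $A$, an integer $k$, and $\epsilon>0$.
>
> 1. Read a uniform row $i_0$ and a uniform column $j_0$. Set $a_i=A_{ij_0}+A_{i_0j_0}$ and $b_j=A_{i_0j}+A_{i_0j_0}$. Let $G=a\mathbf 1^T+\mathbf 1b^T-A$, $F^2=n\|a\|^2+m\|b\|^2$ and $\mu=F^2/t$.
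> 2. Let $S$ have $t$ independent columns $\sqrt{n/t}\,e_j$, with $j$ uniform. Form $L=[\,F\mathbf 1/\sqrt m,\ (A-\mathbf 1b^T)S\,]$.
> 3. Let $\Gamma$ be the unbiased estimate of $L^TL$ from $2500t^2$ rows of $L$, drawn in proportion to their squared norms. Define $P=L(\Gamma+2\mu I)^{-1/2}$ implicitly.
> 4. Independently construct $L'$ and $P'$ from $A^T$.
> 5. Let $Y$ equal $G/\rho$ on a sample of rate $\rho=\min\{1,t^{12}/(mn)\}$, and zero elsewhere. Compute $\widehat H=P^T(a\mathbf 1^T+\mathbf 1b^T-Y)P'$.
>
> **Output:** The factors of $B=P\widehat H_kP'^T$.

Step 3 uses only entries that have already been read. So all queries can be fixed in advance.

The triangle inequality gives $A_{ij}\le a_i+b_j$ and $b_j-A_{i_0j_0}\le a_i+A_{ij}$. Hence $0\le G_{ij}\le3a_i$, and symmetrically $G_{ij}\le3b_j$. Also $\|A\|_F^2\le2F^2$ and $\mathbb EF^2\le8\|A\|_F^2$. We condition on $F\lesssim\|A\|_F$, which holds with probability $0.99$.

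**Lemma 6.1** (Uniform Columns.) *Fix $V\in\mathbb R^{n\times k}$ with $\|V\|_2\le1$. With probability $0.98$, $\|P\|_2\le1$ and $\|P^TAV\|_F^2\ge\|AV\|_F^2-O(k\mu)$.*

*Proof.* Every column of $A-\mathbf 1b^T=a\mathbf 1^T-G$ has norm at most $2\|a\|$. So $\|L\|_F^2\le5F^2$, and
$$\mathbb E\|\Gamma-L^TL\|_F^2\le\|L\|_F^4/(2500t^2)\le\mu^2/100.$$
With probability $0.99$, therefore, $L^TL+\mu I\preceq\Gamma+2\mu I\preceq L^TL+3\mu I$. This gives $\|P\|_2\le1$ and, for every $y$,
$$\|P^Ty\|^2\ge y^TL(L^TL+3\mu I)^{-1}L^Ty=\|y\|^2-\min_x\big(\|y-Lx\|^2+3\mu\|x\|^2\big).$$

Apply this to the columns of $AV$. As candidates for $x$, use the columns of the matrix $\Xi$ whose first row is $\sqrt m\,b^TV/F$ and whose other rows are $S^TV$. Then $\mathbb E\|\Xi\|_F^2\le k+1$. Moreover $AV-L\Xi=(A-\mathbf 1b^T)(I-SS^T)V$ is a sum of $t$ independent centered terms, so
$$\mathbb E\|AV-L\Xi\|_F^2\le\frac nt\sum_j4\|a\|^2\|V_{j,*}\|^2\le4k\mu .$$
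Markov's inequality finishes the proof. ∎

**Theorem 6.2** (Lotti–Romani [LR83].) *For every $\gamma>0$ there is an integer $c$ such that a $k^c\times k$ matrix can be multiplied by a $k\times k$ matrix in $O(k^{c+1+\gamma})$ arithmetic operations.*

*Proof of Theorem 1.3.* Let $H=P^TAP'$. Lemma 6.1, applied to the top $k$ right singular vectors of $A$, gives $\|(P^TA)_k\|_F^2\ge\|A_k\|_F^2-O(k\mu)$. Let $U$ hold the top $k$ left singular vectors of $P^TA$. The matrix $PU$ has norm at most $1$ and is independent of $P'$. Applying the lemma to $A^T$ and $PU$ gives
$$\|H_k\|_F^2\ge\|U^TH\|_F^2\ge\|A_k\|_F^2-O(k\mu).$$

If $\rho=1$ then $\widehat H=H$. Otherwise, Lemma 4.4 with the best choice of $K$ shows that each entry of $\widehat H-H$ has expected absolute value $O((\|a\|\|b\|/\sqrt\rho)^{1/2})=O(F/t^3)$. So $\|\widehat H-H\|_F\lesssim F/t$ with probability $0.99$. Since $\|B\|_F\le\|\widehat H_k\|_F$,
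$$\|A-B\|_F^2\le\|A\|_F^2-\|\widehat H_k\|_F^2+2\langle\widehat H-H,\widehat H_k\rangle\le\|A-A_k\|_F^2+O(kF^2/t).$$
Rescaling $\epsilon$ gives (1.1). The algorithm reads $O((m+n)t+t^{12})$ entries with probability $0.99$, and aborts otherwise. The total failure probability is below $1/10$.

Forming $L$ and $L'$, their row norms, and their products with $a$, $b$ and $\mathbf 1$ takes time $O((m+n)t)$. The other steps take time $\mathrm{poly}(t)$, apart from writing out the factors. For that we multiply $L$ and $L'$ by $(t+1)\times k$ matrices.

This splits into $O(t/k)\cdot\lceil m/k^c\rceil$ products of the shape in Theorem 6.2. Their total cost is $O(mk^{1+\gamma}/\epsilon+k^{c+1+\gamma}/\epsilon)$. ∎

## 7 Lower Bounds

We now prove Theorem 1.2. The following criterion certifies our hard instances.

**Lemma 7.1** (Weights.) *Give each row and column a positive weight. Suppose every entry lies between the maximum and the sum of the weights of its row and column. Then the matrix is a distance matrix.*

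*Proof.* Define the distance between two distinct rows, or two distinct columns, as the sum of their weights. Write $\omega$ for the weights. For distinct points $x,y,z$ we have $d(x,y)\le\omega_x+\omega_y\le d(x,z)+d(z,y)$. ∎

### 7.1 Adaptive Algorithms

As in [IVWW19], we force the algorithm to detect many small biases. Split the columns into $k$ groups, each of size at least $n/(2k)$, and let $g(j)$ be the group of column $j$. Draw $\xi\in\{\pm1\}^{m\times k}$ uniformly.

Given $\xi$, draw independent entries $A_{ij}\in\{1,2\}$ with means
$$\bar A_{ij}=\tfrac12\big(3+\beta\,\xi_{i,g(j)}\big),\qquad\beta^2=\min\{1,\,C_2(\epsilon+k/n)\},$$
where $C_2$ is a large constant. By Lemma 7.1, $A$ is a distance matrix. The matrix $\bar A$ has rank at most $k$.

The entries of $A-\bar A$ are independent, centered and bounded. So $\|A-\bar A\|_2\lesssim\sqrt m$ with probability $0.99$, for instance by Lemma A.1. If $B$ satisfies (1.1), then
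$$\|B-\bar A\|_F^2\le4\epsilon mn+2\sqrt{2k}\,\|A-\bar A\|_2\|B-\bar A\|_F .$$
Hence $\|B-\bar A\|_F^2\lesssim(\epsilon+k/n)mn$. If $\beta=1$, then $A=\bar A$ and the bound is $4\epsilon mn$. In either case $\|B-\bar A\|_F^2\le\beta^2mn/800$.

Guess $\xi_{ig}$ to be the sign of the average of $B_{ij}-3/2$ over group $g$. Each wrong guess contributes at least $\beta^2n/(8k)$ to $\|B-\bar A\|_F^2$, so at most $mk/100$ guesses are wrong. Including the failure events, the expected fraction of wrong guesses is below $0.36$. By Fano's inequality, the answers to the queries carry $\Omega(mk)$ bits of information about $\xi$.

Each new answer has entropy at most $1$ given the past. Given also $\xi$, its entropy is the binary entropy of $(1+\beta)/2$, which is at least $1-\beta^2$. So each query yields at most $\beta^2$ bits. The expected number of queries is therefore $\Omega(mk/\beta^2)=\Omega(Q_{\rm ad})$. ∎

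### 7.2 Non-Adaptive Algorithms

We use a small constant $\alpha$. Depending on it, we choose a small constant $c_0$ and a large constant $C_3$. Put $s'=c_0s$. We may assume $\min(n,s')\ge C_3k$, since otherwise $Q_{\rm na}\lesssim Q_{\rm ad}$.

Call $h=\lceil m/s'\rceil$ rows and $h'=\lceil n/s'\rceil$ columns *heavy*. Call the other $m'=m-h$ rows and $n'=n-h'$ columns *light*. Let $\ell=\sqrt{m'/h}$ and $\ell'=\sqrt{n'/h'}$. Both lie between $\sqrt{C_3/2-1}$ and $\sqrt{s'}$.

**Lemma 7.2** (A Hidden Block Breaks a Tie.) *If $k\ge2$ or $m=n$, there are distance matrices $A^\pm=A^0\pm D$, with $D$ supported on the heavy-by-heavy block, such that $\|A^\pm\|_F^2\lesssim m'n'$ and*
$$\Lambda:=\|A^+_k\|_F^2+\|A^-_k\|_F^2-2\|A^0_k\|_F^2\gtrsim m'n'/\sqrt{ks'} .$$
*The implied constants do not depend on $c_0$.*

*Proof for $k\ge2$.* Let $K\in[k,2k)$ be a power of two, and let $\mathcal H$ be an orthogonal $K\times K$ matrix with entries $\pm K^{-1/2}$.

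Let $e$ and $e_H$ be the normalized indicator vectors of the light and heavy rows. Choose unit vectors $f_0,\dots,f_K$ with disjoint supports among the light rows, each summing to zero. We can arrange that $\|f_0\|_\infty\lesssim1/\sqrt{m'}$ and $\|f_g\|_\infty\lesssim\sqrt{K/m'}$. Choose primed vectors for the columns in the same way. Set
$$x=\alpha\,\frac{\max(\ell,\ell')+\frac12\min(\ell,\ell')}{\ell\ell'}\le\alpha^3,\qquad\delta=\frac{\alpha}{2\max(\ell,\ell')},$$
and define
$$\frac{A^0}{\sqrt{m'n'}}=[e,f_0,e_H]\;T\;[e',f_0',e_H']^T+\theta\sum_{g,g'=1}^K\mathcal H_{gg'}f_gf_{g'}'^T,\qquad D=\delta\sqrt{m'n'}\,e_He_H'^T .$$
It remains to choose the $3\times3$ matrix $T$ and the number $\theta$.

For $k\ge3$, let $\theta=\alpha^3/\sqrt k$ and
$$T=\begin{pmatrix}3/2&\alpha&\alpha\\ \alpha&\zeta&0\\ \alpha&0&x\end{pmatrix},\qquad y_0=\frac{\theta-x}{\alpha},\quad y_1=-1-\frac{(3/2-\theta)y_0}{\alpha},\quad\zeta=\theta-\frac{\alpha y_0}{y_1}.$$
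Then $y=(y_0,y_1,1)$ satisfies $Ty=\theta y$. Also $|y_0|\le\alpha^2$, $y_1=-1+O(\alpha)$ and $\zeta=O(\alpha^3)$.

For $k=2$, replace the middle row and column of $T$ by zeros. The remaining $2\times2$ matrix has determinant $\frac32x-\alpha^2$, so it has a negative eigenvalue $-\theta$ with $\theta\asymp\alpha^2$. We use this $\theta$. The eigenvector is $y=(-\alpha/(3/2+\theta),\,0,\,1)$.

In both cases the entries of $A^\pm$ are as follows.

- Light-by-light entries equal $3/2+O(\alpha)$, which lies in $[1,2]$.
- Heavy-by-light entries equal $\alpha\ell$, and light-by-heavy entries equal $\alpha\ell'$.
- Heavy-by-heavy entries equal $\alpha(\ell+\ell')$ in $A^+$ and $\alpha\max(\ell,\ell')$ in $A^-$.

So Lemma 7.1 applies, with weight $1$ on light indices and weights $\alpha\ell,\alpha\ell'\ge1$ on heavy rows and columns.

Fewer than $k$ singular values of $A^0/\sqrt{m'n'}$ exceed $\theta$. The value $\theta$ has $K\ge k$ singular pairs that vanish on heavy indices, and one more pair given by $y$. Hence $A^0$ has two best rank-$k$ approximations $B_1$ and $B_2$ that differ only in exchanging the pair given by $y$ for one of the others.

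For any matrix $A$, $\|A_k\|_F^2$ is the maximum of $2\langle A,B\rangle-\|B\|_F^2$ over $B$ of rank at most $k$. Using one of $B_1,B_2$ for $A^+$ and the other for $A^-$ gives
$$\Lambda\ge2|\langle D,B_1-B_2\rangle|=2m'n'\,\delta\theta/\|y\|^2\gtrsim m'n'/\sqrt{ks'} .$$

*Proof for $k=1$ and $m=n$.* Place all light points at one point $z$. Place the heavy rows at a point at distance $\ell$ from $z$, and the heavy columns at a point at distance $\ell+1$ from $z$. Let these two points be at distance $\ell\pm\ell/2$, which the triangle inequality allows.

Put $\delta=1/\ell$. In the bases $(e,e_H)$ and $(e',e_H')$, the matrices $A^-,A^0,A^+$ divided by $n'$ are
$$\begin{pmatrix}0&1+\delta\\1&x\end{pmatrix}\qquad\text{with }x=\delta/2,\ \delta,\ 3\delta/2 .$$
The top singular value is $\psi(x)=\frac12\sqrt{(2+\delta)^2+x^2}+\frac12\sqrt{\delta^2+x^2}\ge1$. Its first summand is convex, so
$$\psi(\delta/2)+\psi(3\delta/2)-2\psi(\delta)\ge\tfrac\delta2\big(\sqrt{5/4}+\sqrt{13/4}-2\sqrt2\big)\ge0.04\,\delta .$$
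The same difference for $\psi^2$ is at least $2\psi(\delta)$ times this one. Hence $\Lambda\ge0.08\,n'^2/\sqrt{s'}$. ∎

*Completing the proof of Theorem 1.2.* By the parallelogram law, every $B$ of rank at most $k$ satisfies
$$\sum_\pm\big(\|A^\pm-B\|_F^2-\|A^\pm-A_k^\pm\|_F^2\big)\ge\Lambda\gtrsim\epsilon\,m'n'/\sqrt{c_0}.$$
For small $c_0$, no such $B$ satisfies (1.1) for both $A^+$ and $A^-$.

Choose the sign uniformly, and permute the rows and columns uniformly. A non-adaptive algorithm with $Q$ expected queries meets the heavy block with probability at most $Qhh'/(mn)$. When it misses the block, its output does not depend on the sign. Its success probability is therefore at most $\frac12+\frac{Qhh'}{2mn}$. This forces
$$Q\ge\frac{mn}{3hh'}\gtrsim\min(m,s)\min(n,s).$$
Together with Section 7.1, this gives $Q=\Omega(Q_{\rm na})$. ∎

## A Appendix

The comparison below is modeled on the proof of Chevet's inequality and on van Handel's argument for inhomogeneous variances [vH17]. The standard tools it uses can be found in [LT91].

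**Lemma A.1** (Projected Noise.) *Let $a_i,b_j\ge1$, and let $X$ have independent centered entries with $|X_{ij}|\le\min(a_i,b_j)$. If $\|U\|_2,\|V\|_2\le1$, then*
$$\mathbb E\|U^TXV\|_2\lesssim\Big(\sum_ia_i^2\|U_{i,*}\|^2\Big)^{1/2}+\Big(\sum_jb_j^2\|V_{j,*}\|^2\Big)^{1/2}.$$

*Proof.* Let $u$ and $v$ range over the images of the unit balls under $U$ and $V$. Let $u_l$ and $v_l$ be their restrictions to the sets $I_l$ and $J_l$ of Section 4.

The sum of $4^l$ over the levels with $(i,j)\in I_l\times J_l$ is at least $w_{ij}^2/4$. Symmetrization, the contraction principle, and comparison of signs with Gaussians therefore give
$$\mathbb E\|U^TXV\|_2\lesssim\mathbb E\sup_{u,v}\sum_l2^l\,u_l^T\Gamma_lv_l ,$$
where the $\Gamma_l$ are independent standard Gaussian matrices.

For any vectors $x,y,x',y'$,
$$\|xy^T-x'y'^T\|_F^2\le\big\|\,\|y\|x-\|y'\|x'\big\|^2+\big\|\,\|x\|y-\|x'\|y'\big\|^2 .$$
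To see this, put $\pi=\|x\|\|y\|$ and $\pi'=\|x'\|\|y'\|$. The right side minus the left side equals
$$(\pi-\pi')^2+2\pi\pi'\,(1-\cos\angle(x,x'))\,(1-\cos\angle(y,y'))\ge0.$$
By the Sudakov–Fernique inequality, the expected supremum is at most
$$\mathbb E\sup_{u,v}\sum_l2^l\|v_l\|\langle g_l,u_l\rangle+\mathbb E\sup_{u,v}\sum_l2^l\|u_l\|\langle g_l',v_l\rangle ,$$
where $g_l$ and $g_l'$ are independent standard Gaussian vectors.

The sets $J_l$ are nested, so $1\ge\|v_0\|\ge\|v_1\|\ge\cdots$. Summation by parts bounds the first supremum by
$$\max_L\Big\|\sum_{l\le L}2^l\,U_{I_l,*}^Tg_l\Big\|.$$
By Doob's inequality, the second moment of this maximum is at most
$$4\sum_l4^l\|U_{I_l,*}\|_F^2\lesssim\sum_ia_i^2\|U_{i,*}\|^2.$$
The second supremum is bounded in the same way. ∎
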